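# The power and the limits of DAG visits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bilardi and De Stefani bound the pebbling number of a DAG from below by the boundary complexity of its reverse, under any visit rule. They determined the worst-case boundary complexity of two particular rules. They left open the case of general rules, and asked whether some rule always gives a tight bound. We settle both problems. For bounded degree, the worst case over all rules is $\Theta(n/\log n)$. On the other hand, there are explicit DAGs of degree two on which every rule falls short of the pebbling number by a factor of at least $(\log n)^{1/3-o(1)}$.

## 1. Introduction

A *visit rule* $r$ on a DAG $H$ assigns to each vertex $v$ a nonempty family $r(v)$ of sets of predecessors of $v$. A set $S$ *enables* $v$ if it contains a member of $r(v)$. A *visit* is an ordering of all vertices in which each vertex is enabled by those before it.

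The *boundary* $B(S)$ consists of the vertices $v\notin S$ for which $S$ contains a nonempty member of $r(v)$. The *boundary complexity* $b_r(H)$ is the minimum, over visits, of the largest boundary size of a prefix. Put
$$\beta(H)=\max_r b_r(H).$$
Under the *singleton rule*, any one predecessor enables a vertex. Under the *topological rule*, all predecessors are needed.

In the pebble game, one may place a pebble on a vertex whose predecessors all carry pebbles, and one may remove any pebble. The pebbling number $p(G)$ is the least number of pebbles with which every vertex can be pebbled at some time, starting from the empty configuration. Allowing pebbles to slide changes $p$ by at most one. We write $H^R$ for the reverse of $H$, and $\log$ for $\log_2$.

### Previous results

Bilardi and De Stefani [1], reformulating the marking rules of Bilardi, Pietracaprina and D'Alberto [3], proved that $\beta(H)\le p(H^R)$. For $n$ vertices and out-degree at most $\Delta\ge2$, their main theorems give the following bounds, each tight in the worst case:

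- $O(\sqrt{\Delta n})$ for the singleton rule;
- $O(\Delta\log n/\log\Delta)$ for the topological rule.

For arbitrary rules they proved the bound $(\Delta-1)\cdot\mathrm{depth}(H)+1$. Their later pebbling bound [2], which refines that of Hopcroft, Paul and Valiant [4], gives
$$\beta(H)\le p(H^R)=O(m/\log m+\Delta) \tag{1}$$
for DAGs with $m$ edges. Paul, Tarjan and Celoni [5] constructed bounded-degree DAGs with pebbling number $\Omega(n/\log n)$. To my knowledge, no bounded-degree family with $\beta=\omega(\sqrt n)$ was known.

The paper [1] raises two problems. Do its universal bounds extend to rules between the singleton and topological rules? Can a tight pebbling bound always be obtained by tailoring the rule to the DAG?

### New results

Both answers are negative.

**Theorem 1.** For every large $n$, there are an $n$-vertex DAG $H$ with in- and out-degree at most two and a rule $r$ such that
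$$b_r(H)=\Omega(n/\log n).$$
At each vertex, $r$ is either the singleton rule or the topological rule. Consequently, for $2\le\Delta\le m$, the maximum of $\beta$ over DAGs with at most $m$ edges and out-degree at most $\Delta$ is $\Theta(m/\log m+\Delta)$.

**Theorem 2.** There is an explicit infinite family of DAGs $H$, with in- and out-degree at most two, such that
$$\frac{p(H^R)}{\beta(H)}=\Omega\!\left(\frac{(\log n)^{1/3}}{(\log\log n)^{9/2}}\right),\qquad n=|V(H)|.$$

Section 3 proves Theorem 1. Sections 4–6 prove Theorem 2.

## 2. Feasible sets and circuits

A set is *feasible* if it enables each of its elements. Every prefix of a visit is feasible.

In maximizing $b_r$, we may assume that only sources are enabled by $\emptyset$. To see this, delete $\emptyset$ from $r(v)$ at each non-source $v$, and use the topological rule at $v$ if nothing remains. This can only remove visits and enlarge boundaries. Under this assumption, $B(S)$ is the set of enabled non-sources outside $S$.

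A *circuit* is a DAG of in-degree at most two whose non-sources are labelled AND (topological rule) or OR (singleton rule). We write $b(C)$ for the boundary complexity of a circuit $C$. A *conjunction* is an AND vertex with two predecessors. Every other non-source is enabled by any one of its predecessors.

A nonconstant monotone function of two variables is AND, OR, or one of the variables. Hence, if $H$ has in-degree at most two, then $\beta(H)=b(C)$ for some circuit $C$ obtained from $H$ by deleting at most one in-edge at each vertex of in-degree two.

## 3. A rule with boundary complexity $\Omega(n/\log n)$

We build a network whose output layer is almost empty or almost full in every feasible set of small boundary. The recursion has the shape of the graphs in [5]. Its analysis borrows an idea from recursive Byzantine agreement [6, 7]: one of two committees contains few faults. Restoring a noisy bundle of wires by thresholds goes back to von Neumann [8].

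### Sampling

Fix $\varepsilon=1/20$. There is a constant $c_0$ such that, for each power of two $w$, some $c_0$-regular multigraph on $w$ vertices has all nontrivial normalized eigenvalues at most $\varepsilon^2$ in absolute value. Powers of standard expanders have this property [9].

For a vertex set of density $\mu$, let $\mu_v$ be the fraction of the neighbours of $v$ that lie in the set. Then $\sum_v(\mu_v-\mu)^2\le\varepsilon^4w$. So at most $\varepsilon^2w$ vertices have $|\mu_v-\mu|>\varepsilon$.

Now let $L,L'$ be layers of sizes $w$ and $w'\in\{w/2,w,2w\}$. Use half of these neighbourhoods, all of them, or each of them twice. This assigns to every $v\in L'$ a sample of $c_0$ vertices of $L$, counted with multiplicity. Each vertex of $L$ is used at most $2c_0$ times.

Given $S$, let $\mu(L)=|S\cap L|/|L|$, and let $\mu_v(L)$ be the fraction of the sample of $v$ that lies in $S$. For every $S$,
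$$|\mu_v(L)-\mu(L)|\le\varepsilon\quad\text{for all but at most }\varepsilon|L'|\text{ vertices }v\in L'. \tag{2}$$
Call $L$ *low* if $\mu(L)\le1/10$ and *high* if $\mu(L)\ge9/10$.

### The network

The network $G_k$ has an input layer of sources and an output layer, both of size $w_k=64\cdot2^k$. In $G_0$, each output is enabled exactly when at least half of the inputs are in $S$.

A *$k$-stage* consists of an input layer $X$ and an output layer $X'$, both of size $w_{k+1}$, and a copy of $G_k$ with input layer $Y$ and output layer $Z$. The new edges come from the samples, and the new rules are:

- $y\in Y$ is enabled when $\mu_y(X)\ge1/4$;
- $v\in X'$ is enabled when $\mu_v(X)\ge3/4$ or $\mu_v(Z)\ge1/2$.

The network $G_{k+1}$ consists of two $k$-stages. The output layer of the first is the input layer of the second.

Each layer is joined to at most four other layers, so all degrees are bounded by an absolute constant. Also $|G_{k+1}|\le2|G_k|+3w_{k+1}$, so $|G_k|=O((k+1)2^k)$.

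**Lemma 3.** Let $S$ be feasible in $G_k$.

(a) If the input layer is low, so is the output layer.

(b) If $|B(S)|<2^k$ and the input layer is high, so is the output layer.

(c) If $|B(S)|<2^k$, the output layer is low or high.

*Proof.* For $k=0$, either all outputs are enabled or none is, and the claims follow. Assume the lemma for $k$. A feasible set restricts to a feasible set in each subnetwork, and the restriction creates no new boundary vertices. Consider one $k$-stage, and let $f$ be the number of its boundary vertices outside $X$.

*If $X$ is low, then $X'$ is low.* By (2), $Y$ is low, so $Z$ is low by (a). Two more applications of (2) show that at most a $2\varepsilon=1/10$ fraction of $X'$ is enabled.

*If $X$ is high and $f<2^{k+1}$, then $X'$ is high.* By (2), at least a $19/20$ fraction of $X'$ is enabled. Less than a $1/64$ fraction is in the boundary.

*If $f<2^k$, then $X'$ is low or high.* By (c), $Z$ is low or high. If $Z$ is high, then $X'$ is high by the calculation just made. Suppose $Z$ is low. By (b), $Y$ is not high. This forces $\mu(X)<1/2$, since otherwise (2) would give $\mu(Y)\ge19/20-1/64$. By (2), at most a $2\varepsilon$ fraction of $X'$ is then enabled, so $X'$ is low.

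The first two statements give (a) and (b) for $G_{k+1}$. For (c), suppose $|B(S)|<2^{k+1}$. One of the two stages has $f<2^k$, so its output is low or high. If this is the first stage, the second stage preserves that state. ∎

**Proof of Theorem 1.** Replace the rule at each non-source $v$ of $G_k$ by a constant-size binary AND/OR formula with root $v$. Join each original vertex $u$ to the formula leaves labelled $u$ by a binary out-tree. The result is a circuit with $O(k2^k)$ vertices and in- and out-degree at most two.

Let $S'$ be feasible in this circuit, and let $S=S'\cap V(G_k)$. By monotonicity, $S$ is feasible in $G_k$. For $v\in B(S)$, let $W_v$ consist of the formula of $v$ and the tree paths to its leaves. Then $W_v$ meets $B(S')$. Otherwise, induction along $W_v$ would put in $S'$ every gate of the formula that is true on $S$, including $v$. Each vertex lies in $O(1)$ of the sets $W_v$, so $|B(S')|=\Omega(|B(S)|)$.

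Every visit has a prefix containing exactly half of the outputs. By Lemma 3(c), that prefix has boundary of size $\Omega(2^k)$. Choose the largest $k$ for which the circuit has at most $n$ vertices, and pad with isolated vertices. This proves the first assertion.

For the second assertion, these circuits give $\Omega(m/\log m)$, and an out-star with $\Delta$ edges gives $\Delta$. The upper bound is (1). ∎

## 4. The separating graph

We use a graph that expands at every scale, but whose sparse subgraphs have small separators. Expansion will force a large pebbling number. Every visit rule, however, will be reduced to rules that use only sparse subgraphs.

The expansion property is the local expansion of Erdős, Graham and Szemerédi [10]; see also [11]. High-dimensional proximity graphs were used by Kwok, Lau and Tung [12] for a related separation, between vertex expansion and reweighted spectral expansion.

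### 4.1 A proximity DAG

Let $d$ be a large power of two, and put
$$N=d^d,\qquad h=\log N,\qquad \lambda=\log h.$$
Thus $d=\Theta(h/\lambda)$. Let $g$ be the least power of two with $2^g\ge2h+1$, and put
$$\gamma=\frac1{64g},\qquad \delta=\frac\gamma4,\qquad \rho=\frac6\delta.$$
Each of $g$, $1/\gamma$, $1/\delta$ and $\rho$ is $\Theta(\lambda)$.

Cut $[-\frac12,\frac12]^d$ into $N$ cubical cells of side $1/d$. List their centres $z_1,\dots,z_N$ in *snake order*. This order lists the slices by increasing last coordinate, and traverses them alternately forwards and backwards in the snake order of one dimension less.

The DAG $\Gamma$ has *nodes* $1,\dots,N$. It has an edge $uv$ when
$$u<v\quad\text{and}\quad\|z_u-z_v\|_2\le\rho.$$

Induction on the dimension gives two properties of snake order. Consecutive cells share a face. Also, for fixed $j$, the dyadic intervals $(i2^j,(i+1)2^j]$ correspond to the tiles of a grid of congruent boxes. Hence consecutive dyadic intervals of equal length correspond to boxes that differ by a translation of length at most one.

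**Lemma 4.** Let $I$ be an interval of $\ell$ nodes. If $A,A'\subseteq I$ each have at least $\delta\ell$ nodes and $\max A<\min A'$, then $\Gamma$ has an edge from $A$ to $A'$.

*Proof.* Cover $I$ by at most two consecutive dyadic intervals of a common length in $[\ell,2\ell)$. Each of $A,A'$ occupies at least a $\delta/4$ fraction of one of them. After a translation of length at most one, we obtain two unions of cells in a single box, each of relative volume at least $\delta/4$.

Let $t$ be the distance between these unions, and let $f$ be the distance to the first. The Poincaré inequality for the uniform measure on a box with sides at most one states that $\operatorname{Var}f\le\mathbb E\|\nabla f\|^2$. Since $f$ is 1-Lipschitz, independent uniform points $y,y'$ satisfy
$$1\ge\operatorname{Var}f=\tfrac12\mathbb E(f(y)-f(y'))^2\ge(\delta/4)^2t^2.$$
Cells have diameter at most one. So some $u\in A$ and $v\in A'$ satisfy $\|z_u-z_v\|_2\le4/\delta+2\le\rho$. ∎

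**Lemma 5.** Let $\Gamma'\subseteq\Gamma$ have in-degree at most $\Delta$, where $\Delta\ge h$. There is a set $X$ of $O\big(N\lambda^3\sqrt{(\log\Delta)/h}\big)$ nodes such that every path in $\Gamma'-X$ has at most $N/h^2$ nodes.

*Proof.* Take $k=\lceil2\lambda\rceil$ disjoint groups of $d'=\lfloor d/k\rfloor=\Theta(h/\lambda^2)$ coordinates. Give the coordinates independent random signs, and let $\phi_j(u)$ be the signed sum of the coordinates of $z_u$ in group $j$. Put
$$\theta=\rho\sqrt{2\ln(2k\Delta h)}=O\big(\lambda\sqrt{\log\Delta}\big).$$
Call an edge $uv$ *bad* if $|\phi_j(u)-\phi_j(v)|>\theta$ for some $j$. By Hoeffding's inequality, this has probability at most $2ke^{-\theta^2/(2\rho^2)}=1/(\Delta h)$. Fix signs for which $\Gamma'$ has at most $N/h$ bad edges.

Let $X$ consist of the heads of these edges and all nodes $u$ with $|\phi_j(u)|\le\theta$ for some $j$. For a uniformly random node $u$, the coordinates of $z_u$ are independent, identically distributed, symmetric and bounded, with variance $\Theta(1)$. The Berry–Esseen theorem gives $\Pr[|\phi_j(u)|\le\theta]=O(\theta/\sqrt{d'})$. Thus $|X|\le N/h+O(Nk\theta/\sqrt{d'})$, which is within the stated bound.

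No edge of $\Gamma'-X$ changes the sign of any $\phi_j$. By independence and symmetry, each pattern of $k$ nonzero signs occurs at no more than $2^{-k}N\le N/h^2$ nodes. ∎

### 4.2 Reduction to degree two

The DAG $H$ has a *hub* $u$ for each node $u$ of $\Gamma$, and a *port* $e_{uv}$ for each edge $uv$. They are joined as follows.

- For fixed $v$, the ports $e_{uv}$ in increasing order of $u$, followed by the hub $v$, form a directed path. This is the *collector* of $v$.
- For fixed $u$, the ports $e_{uv}$ are the leaves of a balanced binary out-tree rooted at the hub $u$. A single port is joined to $u$ directly.

The vertices other than ports, including the hubs, are *tree vertices*. A root-to-leaf path in a tree contains at most $h$ tree vertices. Ports have out-degree one. All in- and out-degrees are at most two, and $N\le|V(H)|\le N^2$.

The *block* $V_u$ consists of the collector of $u$ and the tree vertices below $u$. Fix the topological order that lists $V_1,\dots,V_N$ in turn, with each collector followed by the rest of its block in preorder. We write $V_{\ge\tau}=\bigcup_{u\ge\tau}V_u$, and use $V_{\le\tau}$ and $V_{<\tau}$ similarly.

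## 5. The pebbling number is large

**Proposition 6.** $p(H^R)\ge\gamma N/64=\Omega(N/\lambda)$.

Fix a pebbling of $H^R$ that starts and ends empty, and index its configurations by integer times. A *life* of node $u$ is a maximal time interval during which $V_u$ holds a pebble, provided that hub $u$ holds one at some time in the interval. Every node has a life. Let $P_t$ be the set of nodes alive at time $t$. There are at least $|P_t|$ pebbles at time $t$.

For an edge $uv$ of $\Gamma$, each life of $u$ meets a life of $v$. Indeed, $V_u$ is empty just before the life starts. So the tree parent of $e_{uv}$ receives a pebble at some time $t$ in the life, and $e_{uv}$ carries a pebble at that time. Consider the maximal interval around $t$ during which $V_v$ is occupied. It also starts from an empty block, so hub $v$ is pebbled in it before $e_{uv}$ is. This interval is a life of $v$.

A time interval $J$ *touches* a node if it meets one of the node's lives, and *encloses* the node if it contains one. A touched node that is alive at neither end of $J$ is enclosed. If $J$ encloses a node, it touches all the node's out-neighbours. Lemma 4 therefore gives:

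**(S)** Let $I,I'$ be adjacent intervals of $\ell$ nodes each, with $I$ first. If $J$ encloses at least $\gamma\ell/2$ nodes of $I$, then it touches all but at most $\gamma\ell/2$ nodes of $I'$.

*Proof of Proposition 6.* Put $s_0=N/16$, and suppose that $|P_t|<\gamma s_0/4$ for all $t$. The scales $s,\ell,\ell'$ below are powers of two. A *state* is a triple $(x,s,J)$, with $s\le s_0$ and $J$ a nonempty time interval, satisfying:

1. $J$ touches all but at most $\gamma s$ nodes of $(x,x+s]$.
2. $|P_t\cap(x,x+\ell]|\le4\gamma\ell$ for all $t\in J$ and $\ell\ge s$.
3. $|P_t\cap(0,x]|\ge\frac\gamma{12}(x+2s-2s_0)$ for all $t\in J$.

Taking $x=0$, $s=s_0$ and the whole time interval gives a state. We show that any state with $x\le N/2$ yields a state with a larger integer $x$. Eventually $x>N/2$. Condition 3 then gives $|P_t|\ge\gamma N/32$, a contradiction.

Fix a state with $x\le N/2$. Conditions 1 and 2 imply $4\gamma s\ge1$, so $s\ge16g$.

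Call a time $t$ *$\ell$-heavy* if $|P_t\cap(x,x+\ell]|\ge\gamma\ell/4$, and *$\ell$-hot* if this count exceeds $\gamma\ell$. A subinterval of $J$ has *type $\ell$* if all its times are $\ell$-heavy and none is $\ell'$-hot for any $\ell'>\ell$. It is *cold* if none of its times is $\ell$-hot for any $\ell\ge s$. It suffices to find one of the following.

**(i)** An interval $J'$ of type $\ell$, with $s\le\ell\le s_0$, that touches all but at most $\gamma\ell/2$ nodes of $(x+\ell,x+2\ell]$.

Then $(x+\ell,\ell,J')$ is a state. Condition 2 holds because $(x+\ell,x+\ell+\ell']\subseteq(x,x+2\ell']$ for $\ell'\ge\ell$. In condition 3, the left side gains at least $\gamma\ell/4$ and the right side at most $3\ell\gamma/12$.

**(ii)** A cold interval $J'$ that touches all but at most $\gamma s/2$ nodes of $(x+s,x+2s]$.

Then $(x+s,s/2,J')$ is a state. Condition 2 holds because $(x+s,x+s+\ell']\subseteq(x,x+4\ell']$ for $\ell'\ge s/2$. The right side of condition 3 is unchanged.

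*Partitioning $J$.* No time is heavy at a scale $\ell\ge s_0$. Start with remainder $J$ and process the scales $\ell=s_0,s_0/2,\dots,s$. When scale $\ell$ is processed, the remainder is an interval with no hot time at any larger scale. Its maximal runs of $\ell$-heavy times therefore have type $\ell$.

Suppose such a run contains an $\ell$-hot time but neither end of the remainder. The times just before and after the run are not $\ell$-heavy. So the run encloses at least $\gamma\ell-2\gamma\ell/4=\gamma\ell/2$ nodes of $(x,x+\ell]$, and (S) gives (i).

Otherwise, remove the at most two runs that contain an end of the remainder. The new remainder has no $\ell$-hot time. If we never obtain (i), this procedure partitions $J$ into at most $2h+1\le2^g$ intervals, called *pieces*. Each piece is cold or has a type between $s$ and $s_0$.

*Choosing a piece.* Split $(x,x+s]$ into consecutive intervals $U_1,\dots,U_g$ of length $w=s/g$. At each time in $J$, at most $4\gamma s=w/16$ of these nodes are alive. By condition 1, $J_1=J$ touches at least $w/2$ nodes of $U_1$.

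Suppose $J_i$ is a union of at most $2^{g-i+1}$ consecutive pieces and touches at least $w/2$ nodes of $U_i$. Split it into two intervals of at most $2^{g-i}$ pieces each. One of them, $J_{i+1}$, touches at least $w/4$ nodes of $U_i$, and hence encloses at least $w/8$. If $i<g$, then by (S) it touches at least $w/2$ nodes of $U_{i+1}$.

We end with a single piece $J'=J_{g+1}$ that encloses at least $w/8=8\gamma s$ nodes of $(x,x+s]$.

*Passing to larger scales.* We claim that, for every $s\le\ell\le s_0$, the piece $J'$ touches all but at most $\gamma\ell/2$ nodes of $(x+\ell,x+2\ell]$. For $\ell=s$ this follows from (S). If it holds for some $\ell<s_0$, then by condition 2 the piece encloses at least
$$\ell-\gamma\ell/2-16\gamma\ell\ge\gamma\ell$$
nodes of $(x,x+2\ell]$. Now (S) gives the claim for $2\ell$.

Since $J'$ has a type or is cold, it satisfies (i) or (ii). ∎

## 6. Every rule has a visit with small boundary

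**Proposition 7.** $\beta(H)=O(N\lambda^{7/2}h^{-1/3})$.

By Section 2, it suffices to bound $b(C)$ for a circuit $C$ obtained from $H$ by deleting some edges into ports. We split $C$ into smaller circuits three times, and then apply Lemma 5.

### 6.1 Tools

Unions of feasible sets are feasible. So every vertex set $A$ in a circuit has a largest feasible subset $\kappa(A)$. Any vertex of $A$ enabled by $\kappa(A)$ belongs to $\kappa(A)$. In particular, $B(\kappa(A))$ is disjoint from $A$.

For feasible sets $S\subseteq T$ in a circuit $M$, define the *slice* $M[S,T]$ as follows. Take the subgraph induced by $T\setminus S$, delete the in-edges of vertices enabled by $S$, and keep the other labels. Each of the other vertices has a predecessor in $T\setminus S$, since $T$ enables it. Checking AND and OR separately shows that a set $U\subseteq T\setminus S$ enables a vertex in the slice exactly when $S\cup U$ enables it in $M$.

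**Lemma 8.** Let $\emptyset=S_0\subseteq\dots\subseteq S_q=V(M)$ be feasible sets with $|B(S_i)|\le k$. Then
$$b(M)\le2k+\max_i b(M[S_{i-1},S_i]).$$

*Proof.* Concatenate optimal visits of the slices. Consider a boundary vertex while slice $i$ is being visited. If it is outside $S_i$, it lies in $B(S_i)$. If it is enabled by $S_{i-1}$, it lies in $B(S_{i-1})$. Otherwise it lies in the current boundary of the slice. ∎

In this situation we say that $M$ *splits at cost $k$* into these slices.

We also need hitting sets. Any family of at most $N$ sets of nodes, each of size $k$, has a hitting set of size at most $Nh/k+1$ contained in its union. Indeed, $\lceil Nh/k\rceil$ random nodes miss a given set with probability at most $e^{-h}<1/N$.

Let $M$ be a circuit on a subgraph of $H$. A port $e_{uv}$ is *attached* if $M$ contains the collector path from $e_{uv}$ to $v$. An edge $uv$ of $\Gamma$ is *live* if, in addition, $M$ contains the tree path from $u$ to $e_{uv}$. Taking a slice creates no new attached ports, live edges or conjunctions. Set
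$$K=h^2,\qquad D=\lceil h^{1/3}\rceil,\qquad Q=(4Kh)^D,\qquad L=h^2Q.$$
Then $\log(K+L)=O(\lambda h^{1/3})$, and in particular $Q=N^{o(1)}$. Call $M$:

- *narrow* if each collector has at most $K$ attached conjunctions;
- *shallow* if there are feasible sets $\emptyset=R_0\subseteq\dots\subseteq R_D=V(M)$ such that every hub in $R_j$ is enabled by $R_{j-1}$;
- *sparse* if each node is the head of at most $K+L$ live edges.

### 6.2 Three splittings

**Lemma 9.** $C$ splits at cost $N/h+1$ into narrow slices.

*Proof.* For each $v$ whose collector has at least $K$ conjunctions in $C$, let $A_v$ be the set of the $K$ largest $u$ for which $e_{uv}$ is a conjunction. Choose a hitting set $X$ for these sets, with $|X|\le N/h+1$. Put $S_0=\emptyset$ and
$$S_\tau=\kappa\big(V(C)\setminus\{x\in X:x>\tau\}\big)\qquad(1\le\tau\le N).$$
These sets increase to $V(C)$, and their boundaries lie in $X$. Also $V_{\le\tau}\subseteq S_\tau$, because a topological prefix is feasible.

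Suppose the collector of $v$ has more than $K$ attached conjunctions in $C[S_{\tau-1},S_\tau]$, and let $e_{uv}$ be the first. Its tree parent lies in the slice, so $u\ge\tau$. All elements of $A_v$ exceed $u$. Take $x\in A_v\cap X$.

The port $e_{xv}$ lies between $e_{uv}$ and $v$, so it belongs to $S_\tau$. It is a conjunction of $C$, so its tree parent belongs to $S_\tau$. Following the tree upwards gives $x\in S_\tau$. This contradicts $x\in X$ and $x>\tau$. ∎

The next lemma adapts the bottleneck levels of [1].

**Lemma 10.** A narrow circuit $M$ splits at cost $N/D$ into narrow, shallow slices.

*Proof.* Put $R_0=\emptyset$. Let $R_{j+1}$ be the largest feasible set all of whose hubs are enabled by $R_j$. It contains $R_j$ and every vertex enabled by $R_j$, so the sequence increases until it reaches $V(M)$.

By maximality, $B(R_j)$ consists only of hubs, and these lie in $R_{j+1}\setminus R_j$. Thus $\sum_j|B(R_j)|\le N$. Some residue class of $j$ modulo $D$ contributes at most $N/D$ to this sum. Keep the sets in that class, together with $\emptyset$ and $V(M)$. The omitted sets witness that each resulting slice is shallow. Slices of a narrow circuit are narrow. ∎

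**Lemma 11.** A narrow, shallow circuit $M$ splits at cost $O(N/h)$ into sparse slices.

*Proof.* A *certificate* is a feasible set that contains the successor of each of its ports. Its *weight* is the number of its tree vertices. Unions of certificates are certificates.

*Small certificates exist.* Let $R_0,\dots,R_D$ witness shallowness. We show by induction that each hub $v\in R_j$ lies in a certificate of weight at most $(4Kh)^j$. If $v$ is a source of $M$, take $\{v\}$. This covers $j=1$.

Otherwise the port preceding $v$ is in $R_{j-1}$. Walk backwards along the collector from $v$ for as long as the next edge is in $M$ and the next port is in $R_{j-1}$. Include $v$ and all ports reached. Include the tree parent of each conjunction reached. Also include the tree parent of the port where the walk stops, unless that port is a source.

By narrowness, we have included at most $K+1$ tree parents. Since $R_{j-1}$ is feasible, they all lie in $R_{j-1}$, and every included port is now enabled. From each of these parents, include the path up its tree until a source or hub of $M$ is reached. If a hub is reached, it lies in $R_{j-1}$, and we add its certificate. The result is a certificate of weight at most
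$$1+(K+1)\big(h+(4Kh)^{j-1}\big)\le(4Kh)^j.$$
Thus every hub of $M$ has a certificate of weight at most $Q$.

*The splitting.* For each $v$, consider the live edges $uv$ of $M$ whose ports are not conjunctions. If there are at least $L$ of them, let $A_v$ be the set of their $L$ largest tails. Choose a hitting set $Z$ consisting of at most $Nh/L+1$ hubs of $M$. The union $F$ of their certificates has weight
$$W\le N/h+Q=O(N/h).$$

Begin the chain with the prefixes of $F$ in the fixed topological order. These are feasible. The tree vertices of a prefix have at most $2W$ successors. Each port in $F$ is immediately followed by its successor, so at most one port of a prefix has its successor outside the prefix. The boundaries therefore have size at most $2W+1$. The corresponding slices are single vertices, and so are sparse.

Continue the chain with
$$T_\tau=\kappa\big(F\cup(V(M)\cap V_{\ge\tau})\big),\qquad\tau=N+1,N,\dots,1.$$
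These sets increase from $F$ to $V(M)$. A vertex of $B(T_\tau)$ lies in $V_{<\tau}$, as do its predecessors. On $V_{<\tau}$, the sets $T_\tau$ and $F$ agree. Hence $B(T_\tau)\subseteq B(F)$.

*The remaining slices are sparse.* The slice $M[T_{\tau+1},T_\tau]$ lies in $V_{\ge\tau}$. Suppose it has more than $K+L$ live edges into $v$. At least $L+1$ of them have ports that are not conjunctions of $M$. Let $u$ be the smallest tail among these. Then $u\ge\tau$, the set $A_v$ is defined, and all its elements exceed $u$.

Take $z\in A_v\cap Z$, so that $z\in F\subseteq T_{\tau+1}$. The tree path from $z$ to $e_{zv}$ belongs to $M$, lies in $V_{\ge\tau+1}$, and contains no conjunction. The whole path therefore lies in $T_{\tau+1}$. So $e_{zv}$ is absent from the slice. But it lies between $e_{uv}$ and $v$, which contradicts the assumption that $uv$ is live in the slice. ∎

### 6.3 Sparse circuits

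**Lemma 12.** A sparse circuit $M$ has $b(M)=O(N\lambda^{7/2}h^{-1/3})$.

*Proof.* Apply Lemma 5, with $\Delta=K+L$, to the graph $\Gamma'$ of live edges. It gives a set $X$ of $O(N\lambda^{7/2}h^{-1/3})$ hubs.

Visit $M$ depth first, using a stack. If the stack is nonempty, pop its top vertex and visit it. Otherwise, visit any enabled unvisited vertex. After each step, push the newly enabled vertices outside $X$. Every boundary vertex is then in $X$ or on the stack.

Call the vertex whose visit caused a push the *parent* of the pushed vertex. Following parents back from the last visited vertex gives a directed path. Every vertex on the stack is an unvisited successor of a vertex on this path. So the stack size is at most one plus the number of vertices of out-degree two on the path. All such vertices are tree vertices.

After its first vertex, the path avoids $X$. Its consecutive hubs are joined by live edges. By Lemma 5, it contains tree vertices from at most $N/h^2+1$ trees, and it contains at most $h$ from each. Therefore $b(M)\le|X|+N/h+h+1$. ∎

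**Proof of Proposition 7.** Apply Lemma 8 to the splittings in Lemmas 9, 10 and 11, and then apply Lemma 12. This gives
$$b(C)=O\big(N/h+N/D+N\lambda^{7/2}h^{-1/3}\big)=O(N\lambda^{7/2}h^{-1/3}).\qquad∎$$

**Proof of Theorem 2.** Propositions 6 and 7 give $p(H^R)/\beta(H)=\Omega(h^{1/3}/\lambda^{9/2})$. Since $N\le n\le N^2$, we have $h=\Theta(\log n)$ and $\lambda=\Theta(\log\log n)$. ∎

Theorem 1 is optimal up to a constant factor. I do not know the largest possible gap in Theorem 2, or whether it can be polynomial in $n$.
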